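\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\GT}{\widehat{GT}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}

\title{On extending Galois representations to $\widehat{GT}$ and $\mathrm{Aut}(\widehat{F}_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G32; Secondary 20F34, 14H30}

\begin{abstract}
Bleher, Chinburg and Lubotzky \cite{BCL} proved that the Galois representation on the adelic Tate module of the generalized Jacobian of a Bely\u{\i} cover extends virtually to $\Aut(\widehat{F}_2)$, and hence to the Grothendieck-Teichm\"uller group $\GT$. We give a short proof, which enlarges the arithmetic fundamental group of the cover to an open subgroup of $\Aut(\widehat{F}_2)$. It needs no Galois closure, no cohomology and no auxiliary cover. The conclusion is also sharper: the field of definition does not have to be enlarged, and inner automorphisms act trivially. On $\GT$, the extension always descends to the Tate module of the ordinary Jacobian.
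\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Write $G_F=\Gal(\Qbar/F)$ for a number field $F$, and write $A=\Aut(\widehat{F}_2)$, where $\widehat{F}_2$ is the free profinite group of rank two. Bely\u{\i} \cite{Belyi1,Belyi2} constructed an injection $\iota:G_\Q\to A$, whose image lies in Drinfel'd's Grothendieck-Teichm\"uller group $\GT\le A$ \cite{D}. One way to compare these groups is to ask which Galois representations extend along $\iota$. In response to a problem of Lochak and Schneps \cite{LS}, Bleher, Chinburg and Lubotzky showed that the representations attached to generalized Jacobians of Bely\u{\i} covers extend to $A$ after passing to subgroups of finite index \cite[Theorem 1.2]{BCL}. The purpose of this paper is to give a simpler proof of that theorem, in the sharper form stated as Theorem \ref{thm:main} below. We begin with an application, which provides irreducible non-abelian representations of open subgroups of $\GT$.

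\begin{theorem}
\label{thm:irred}
Let $\zeta$ be a root of unity of odd order $n>1$, let $F=\Q(\zeta)$, and let $E_\zeta$ be the elliptic curve
$$w^2=u(u-1)(u-\zeta).$$
There is an open subgroup of $\GT$ containing $\iota(G_F)$ to which the action of $G_F$ on the Tate module $T_\ell(E_\zeta)$ extends for every prime $\ell$. The resulting representation over $\Q_\ell$ is absolutely irreducible and non-abelian, and so is its restriction to $\iota(G_F)$.
\end{theorem}

For the general statement, let $X$ be a smooth projective irreducible curve over $\Qbar$, and let $\lambda:X\to\mathbb{P}^1$ be a non-constant morphism unramified outside $\{0,1,\infty\}$. Every $X$ has such a morphism \cite[Theorem 4]{Belyi1}. Put $S=\lambda^{-1}(\{0,1,\infty\})$. Let $J_\lambda(X)$ be the generalized Jacobian of $X$ with reduced modulus $S$, and let
$$T_\lambda(X)=\varprojlim_m J_\lambda(X)[m]=\prod_\ell T_{\ell,\lambda}(X)$$
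be its adelic Tate module. Fix a model of $X$ over a number field $F$ for which $\lambda\in F(X)$. This determines representations
$$\rho_X:G_F\to\GL(T_\lambda(X))\quad\text{and}\quad\rho_{X,\ell}:G_F\to\GL(T_{\ell,\lambda}(X)).$$

\begin{theorem}
\label{thm:main}
There are an open subgroup $A_X$ of $A$ with $\iota^{-1}(A_X)=G_F$ and a continuous representation $\widetilde{\rho}_X:A_X\to\GL(T_\lambda(X))$ such that
$$\widetilde{\rho}_X(\iota(\sigma))=\rho_X(\sigma)\quad\text{for all }\sigma\in G_F.$$
For every prime $\ell$, the $\ell$-component $\widetilde{\rho}_{X,\ell}:A_X\to\GL(T_{\ell,\lambda}(X))$ extends $\rho_{X,\ell}$ in the same way. The inner automorphisms of $\widehat{F}_2$ belong to $A_X$ and act trivially.
\end{theorem}

In \cite{BCL} the points of $S$ are assumed to be $F$-rational, and the two representations are shown to agree on a finite index subgroup of $G_F$. That assumption implies ours: for $\sigma\in G_F$, the functions $\lambda$ and $\sigma(\lambda)$ then have the same divisor and both equal $1$ on $\lambda^{-1}(1)$, so they coincide. Since open subgroups have finite index, Theorem \ref{thm:main} contains \cite[Theorem 1.2]{BCL}.

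Let us recall how the proof in \cite{BCL} goes. It starts from an idea of Grunewald and Lubotzky \cite{GL}, which we use as well: automorphisms of a free group that preserve a finite index subgroup act on the abelianization of that subgroup. In \cite{BCL} this is applied to the Galois closure of $\lambda$. The action is carried back to $X$ by means of coinvariants, a Hochschild-Serre sequence and a comparison of lattices. To match it with $\rho_X$, each step in Bely\u{\i}'s construction of $\iota$ is then followed through an auxiliary abelian cover, over a larger number field \cite[Lemma 3.1]{BCL}.

We avoid these steps by placing the arithmetic fundamental group $P$ of $X-S$ inside $A$ and multiplying it by a small open normal subgroup of $A$. The product is open, and it meets the inner automorphisms in exactly the geometric fundamental group $U$ of $X-S$. Its action on $U^{\ab}=T_\lambda(X)$ therefore depends only on outer automorphism classes, so there is no need to track which lift $\iota$ selects. The group theory is in \S\ref{s:groups}, the embedding in \S\ref{s:Belyi}, and the proof of Theorem \ref{thm:main} in \S\ref{s:Galois}. The proof has two classical inputs, both also used in \cite{BCL}: the definition and injectivity of $\iota$, and the description of abelian covers by generalized Jacobians.

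Passing between arithmetic fundamental groups and outer actions is a standard technique of anabelian geometry; see, for instance, \cite{Nakamura}. A close relative of our construction occurs in work of Tsujimura \cite[\S1]{Tsujimura}, where sufficiently small open subgroups of $\GT$ are given an outer action, respecting inertia, on the fundamental group of a cover of $\mathbb{P}^1-\{0,1,\infty\}$.

We close with comments on the other two theorems in the introduction of \cite{BCL}. The computation of the image in \cite[Theorem 1.3]{BCL} is not needed here, and we do not reprove it. Our Theorem \ref{thm:irred}, proved in \S\ref{s:Jacobian}, recovers what the example \cite[Theorem 1.1]{BCL} says about $\GT$, without the hypothesis $\phi(n)>24$. That example also asserts that the action on $T_\ell(E_\zeta)$ extends virtually to $A$. We do not prove this assertion, and the argument given for it has a gap; see Remark \ref{rem:gap}. Example \ref{ex:A} gives a different two-dimensional, absolutely irreducible Galois representation that does extend to an open subgroup of $A$.

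\section{A construction of representations of open subgroups}
\label{s:groups}

For a profinite group $U$, let $[U,U]$ be the closed commutator subgroup and let $U^{\ab}=U/[U,U]$. In this section $A$ may be any profinite group.

\begin{proposition}
\label{prop:extend}
Let $\Gamma\le\Pi$ be closed subgroups of $A$, with $\Gamma$ normal in $A$. Let $P$ be an open subgroup of $\Pi$, and put $U=P\cap\Gamma$. There are an open subgroup $A_0$ of $A$ with $A_0\cap\Pi=\Gamma P$ and a continuous action of $A_0$ on $U^{\ab}$ in which $\Gamma$ acts trivially and $P$ acts by conjugation.
\end{proposition}

\begin{proof}
Since $P$ is open in $\Pi$, there is an open normal subgroup $N$ of $A$ with $N\cap\Pi\subset P$. The open subgroup $B=NP$ satisfies
$$B\cap\Pi=(N\cap\Pi)P=P,\quad\text{and hence}\quad B\cap\Gamma=U.$$
Thus $U$ is normal in $B$, and $B/U$ acts continuously on $U^{\ab}$ by conjugation. Let $A_0=\Gamma B$ act through the isomorphism of profinite groups
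\begin{equation}
\label{eq:iso}
A_0/\Gamma\cong B/U.
\end{equation}
Then $\Gamma$ and $P$ act as required, and $A_0\cap\Pi=\Gamma(B\cap\Pi)=\Gamma P$.
\end{proof}

\section{Bely\u{\i}'s injection and the arithmetic fundamental group}
\label{s:Belyi}

Let $L$ be the maximal algebraic extension of $\Qbar(t)$ unramified outside $\{0,1,\infty\}$. Setting $\Gamma=\Gal(L/\Qbar(t))$ and $\Pi=\Gal(L/\Q(t))$, we have an exact sequence
$$1\longrightarrow\Gamma\longrightarrow\Pi\longrightarrow G_\Q\longrightarrow1.$$
The standard loops $x$ and $y$ around $0$ and $1$ identify $\Gamma$ with $\widehat{F}_2$. The group $A=\Aut(\Gamma)$ is profinite, being the inverse limit of its images in the groups $\Aut(\Gamma/K)$ with $K$ open and characteristic in $\Gamma$. We write $\langle g\rangle$ for the closed subgroup generated by $g$.

The map $\iota$ is defined as follows \cite{Belyi1,Belyi2}. Each $\sigma\in G_\Q$ has a unique lift $\sigma'\in\Pi$ such that
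\begin{equation}
\label{eq:lift}
\sigma'\langle x\rangle\sigma'^{-1}=\langle x\rangle\quad\text{and}\quad
\sigma'\langle y\rangle\sigma'^{-1}=f\langle y\rangle f^{-1}\ \text{ for some }f\in[\Gamma,\Gamma].
\end{equation}
Then $\iota(\sigma)$ is conjugation by $\sigma'$, and Bely\u{\i} proved that $\iota$ is injective.

\begin{lemma}
\label{lem:embed}
Conjugation on $\Gamma$ identifies $\Pi$, as a topological group, with a closed subgroup of $A$.
\end{lemma}

\begin{proof}
The map $\Pi\to A$ is continuous because $\Pi$ acts continuously on each finite group $\Gamma/K$. As $\Pi$ is compact, it suffices to prove injectivity. Suppose $g\in\Pi$ centralizes $\Gamma$ and has image $\sigma$ in $G_\Q$. Then $g$ satisfies \eqref{eq:lift}, so $g=\sigma'$ and $\iota(\sigma)=1$. Hence $\sigma=1$, and uniqueness of the lift gives $g=1$.
\end{proof}

From now on we regard $\Gamma\le\Pi$ as subgroups of $A$. Then $\Gamma$ is the normal subgroup of inner automorphisms, and $\iota(\sigma)$ is an element of $\Pi$ lying over $\sigma$.

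\section{Galois representations}
\label{s:Galois}

Let $X$, $\lambda$, $S$ and $F$ be as in Theorem \ref{thm:main}, and put $J=J_\lambda(X)$. Embed $\Qbar(X)$ in $L$ over $\Qbar$ so that $\lambda$ becomes $t$. Then $L$ is also the maximal algebraic extension of $\Qbar(X)$ unramified outside $S$. Define
$$P=\Gal(L/F(X))\quad\text{and}\quad U=P\cap\Gamma=\Gal(L/\Qbar(X)).$$
The group $P$ is open in $\Pi$ because $F(X)$ is finite over $\Q(t)$. Its image in $G_\Q$ is $G_F$ because $F(X)\cap\Qbar=F$.

Choose a point $e$ of $X-S$ over $\Qbar$, and view the morphism $X-S\to J$, $a\mapsto[a-e]$, as a point $\varphi\in J(\Qbar(X))$. For $m\ge1$ choose $Q_m\in J(L)$ with $mQ_m=\varphi$. By geometric class field theory \cite[\S I.2 and Chapter VI]{SerreGA}, the pullback along $\varphi$ of multiplication by $m$ on $J$ is the maximal connected abelian \'etale cover of $X-S$ of exponent dividing $m$. In other words, $\gamma\mapsto(\gamma Q_m-Q_m)_m$ defines an isomorphism
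\begin{equation}
\label{eq:cft}
U^{\ab}\cong T_\lambda(X).
\end{equation}
Under \eqref{eq:cft}, conjugation by an element $p\in P$ over $\sigma\in G_F$ becomes $\rho_X(\sigma)$. To check this standard fact, note that $p^{-1}\varphi-\varphi=[e-\sigma^{-1}e]$ lies in $J(\Qbar)$. Hence so does $p^{-1}Q_m-Q_m$, which is therefore fixed by every $\gamma\in U$. This gives
$$p\gamma p^{-1}Q_m-Q_m=p\,(\gamma p^{-1}Q_m-p^{-1}Q_m)=\sigma(\gamma Q_m-Q_m).$$

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:embed}, we can apply Proposition \ref{prop:extend} to $\Gamma$, $\Pi$ and $P$. Let $A_X=A_0$, and let $\widetilde{\rho}_X$ be its action on $U^{\ab}\cong T_\lambda(X)$. This action is continuous and trivial on $\Gamma$. Since $A_X\cap\Pi=\Gamma P$ is the inverse image of $G_F$ in $\Pi$, we have $\iota^{-1}(A_X)=G_F$. For $\sigma\in G_F$, write $\iota(\sigma)=\gamma p$ with $\gamma\in\Gamma$ and $p\in P$. Then $p$ lies over $\sigma$, so
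$$\widetilde{\rho}_X(\iota(\sigma))=\widetilde{\rho}_X(p)=\rho_X(\sigma).$$
Finally, continuous automorphisms of $T_\lambda(X)$ are $\widehat{\Z}$-linear, so they preserve each factor $T_{\ell,\lambda}(X)$.
\end{proof}

\begin{remark}
\label{rem:deck}
The image of $\widetilde{\rho}_X$ commutes with every automorphism $h$ of $X$ over $F$ such that $\lambda\circ h=\lambda$; compare the equivariance in \cite[Theorem 4.1]{BCL}. Indeed, $h$ acts on $U^{\ab}$ as conjugation by an element $g\in\Gamma$ that normalizes $P$. With $N$ as in \S\ref{s:groups}, we have $[g,P]\subset P\cap\Gamma=U$ and $[g,N]\subset N\cap\Gamma\subset U$. So $h$ commutes with the action of $B=NP$.
\end{remark}

\section{Actions on the Jacobian}
\label{s:Jacobian}

Let $T(X)=\prod_\ell T_\ell(X)$ be the adelic Tate module of the ordinary Jacobian of $X$. It is a quotient of $T_\lambda(X)$. It is shown in \cite[\S5]{BCL} that the action of a finite index subgroup of $A$ need not descend to this quotient. For $\GT$ there is no obstruction.

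\begin{theorem}
\label{thm:descend}
The action of $\GT\cap A_X$ on $T_\lambda(X)$ descends to $T(X)$, where it extends the action of $G_F$.
\end{theorem}

\begin{proof}
Put $z=(xy)^{-1}$. The set $\mathcal{I}$ of inertia groups in $\Gamma$ over $\{0,1,\infty\}$ consists of the conjugates of $\langle x\rangle$, $\langle y\rangle$ and $\langle z\rangle$. Under \eqref{eq:cft}, the quotient $T(X)$ is the Galois group of the maximal unramified abelian extension of $\Qbar(X)$. So the kernel of $U^{\ab}\to T(X)$ is topologically generated by the images of the groups $U\cap I$ with $I\in\mathcal{I}$.

An element of $\GT$ sends $x$, $y$, $z$ to conjugates of $x^r$, $y^r$, $z^r$ for some $r\in\widehat{\Z}^*$ (see \cite[\S4]{D} and \cite[\S1.3]{HS}), so it permutes $\mathcal{I}$. Write $\alpha\in\GT\cap A_X$ as $\gamma b$ with $\gamma\in\Gamma$ and $b\in B$. By \eqref{eq:iso}, $\alpha$ acts on $U^{\ab}$ as $b$ does. Now $b=\gamma^{-1}\alpha$ permutes $\mathcal{I}$ and preserves $U$, so it preserves the kernel.
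\end{proof}

To obtain irreducibility we use Serre's open image theorem \cite[Chapter IV, \S2.2]{SerreEll}: if an elliptic curve $E$ over a number field $F$ has no complex multiplication over $\Qbar$, then the image of $G_F$ in $\GL(T_\ell(E))$ is open for every $\ell$. Such an image is absolutely irreducible and non-abelian.

\begin{proof}[Proof of Theorem \ref{thm:irred}]
The function $\lambda=u^n$ on $E_\zeta$ is defined over $F$ and unramified outside $\{0,1,\infty\}$. Theorem \ref{thm:descend} gives the extension, so it remains to exclude complex multiplication. With $c=\zeta+\zeta^{-1}$, the $j$-invariant of $E_\zeta$ is
$$j=256\,\frac{(\zeta^2-\zeta+1)^3}{\zeta^2(\zeta-1)^2}=256\,\frac{(c-1)^3}{c-2}.$$
The last expression is strictly decreasing in $c$ on the interval $(-2,2)$, which contains all conjugates of $c$. Hence $\Q(j)=\Q(c)$, and this field has Galois group $(\Z/n)^*/\{\pm1\}$ over $\Q$.

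Suppose $E_\zeta$ has complex multiplication. Then $j$ is an algebraic integer in a ring class field, whose Galois group over $\Q$ is generalized dihedral \cite[Theorem 11.1 and Lemma 9.3]{Cox} and so is generated by involutions. Its abelian quotient $(\Z/n)^*/\{\pm1\}$ then has exponent at most two. Thus $2^2\equiv\pm1\pmod n$, and $n$ is $3$ or $5$. But then $c\equiv2$ modulo the prime above $n$, so $j$ is not integral at that prime. This is a contradiction.
\end{proof}

\begin{remark}
\label{rem:gap}
To make a finite index subgroup of $A$ act on $T_\ell(E_\zeta)$, the proof of \cite[Theorem 1.1]{BCL} takes the same map $\lambda=u^n$ and states that the involution $w\mapsto-w$ fixes every point of $S$. However, it interchanges the two points with $u=\zeta^2$, which lie over $1$. Its non-trivial character therefore occurs both in $T_\ell(E_\zeta)$ and in the kernel of $T_{\ell,\lambda}(E_\zeta)\to T_\ell(E_\zeta)$, and the descent criterion invoked there does not apply. This has no effect on \cite[Theorems 1.2 and 1.3]{BCL}.
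\end{remark}

The idea of that proof, to separate the Jacobian from the rest of $T_\lambda(X)$ by a covering automorphism, does work for the following curve.

\begin{example}
\label{ex:A}
Let $\omega$ be a primitive cube root of unity, $F=\Q(\omega)$ and $k=\Q_\ell(\omega)$. Let $X$ be the genus two curve $w^2=u^6+6u^3+1$. The function $v=(1+u^3+w)/2$ satisfies $u^3=v(v-1)/(v+1)$. Hence $\lambda=v^2$ is unramified outside $\{0,1,\infty\}$, and $S$ consists of the four fixed points of $h:(u,w)\mapsto(\omega u,w)$. By Remark \ref{rem:deck}, $A_X$ acts on the $\omega$-eigenspace $W$ of $h$ in $k\otimes_{\Z_\ell}T_{\ell,\lambda}(X)$.

The kernel of $T_\lambda(X)\to T(X)$ is the Tate module of the torus $\mathbb{G}_m^S/\mathbb{G}_m$, on which $h$ acts trivially. So $W$ is also the $\omega$-eigenspace in $V=k\otimes_{\Z_\ell}T_\ell(X)$. Since $X/\langle h\rangle$ is rational, $h$ has no non-zero invariants in $V$. The involution $\theta:(u,w)\mapsto(1/u,w/u^3)$ conjugates $h$ to $h^{-1}$, so $V=W\oplus\theta W$. Thus $1+\theta$ gives an isomorphism of $G_F$-modules
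$$W\cong V^\theta\cong k\otimes_{\Z_\ell}T_\ell(E),\quad\text{where }E=X/\langle\theta\rangle.$$
In the coordinates $a=u/(u+1)^2$ and $b=w/(u+1)^3$, the curve $E$ is $b^2=4a^3+(3a-1)^2$. Its $j$-invariant $-3^3\cdot17^3/2$ is not integral, so it has no complex multiplication. Hence for every $\ell$, the representation $k\otimes_{\Z_\ell}T_\ell(E)$ of $G_F$ is absolutely irreducible and non-abelian, and it extends to the open subgroup $A_X$ of $A$.
\end{example}

\end{document}
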